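\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Negativity of Best Linear Unbiased Estimator of Scale from Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best linear unbiased estimator (BLUE) of the scale parameter of a
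location-scale family can be negative, which answers a question of Arnold, Balakrishnan,
and Nagaraja (1992). For every sample size $n\ge 3$ there are smooth unimodal densities
under which the BLUE is negative with probability arbitrarily close to one. They can be
taken symmetric if $n\ge 4$, and both thresholds are sharp. Using the asymptotic variance
of weighted sums of order statistics, we derive the limit of the exact BLUE weights and
the efficiency bound for nonnegative linear unbiased estimators. We find that Tukey's
contaminated normal distribution is a counterexample for all large $n$, and that requiring
nonnegativity can inflate the variance by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

A classical way to fit a location-scale family $F((y-\theta)/\sigma)$ with known $F$ is to
regress the ordered observations on the expected order statistics of $F$ by generalized
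least squares. This method, due to \citet{Lloyd1952}, gives the best linear unbiased
estimators (BLUEs) $\widehat{\theta}$ and $\hs$. It is optimal among linear unbiased
estimators in finite samples and needs nothing but two moments of the order
statistics.\footnote{See \citet[Chapter 8]{DavidNagaraja2003} for a textbook treatment.
The weights have been tabulated for many families, and software now computes them for a
family supplied by the user \citep{WuTong2026}.} Least squares, however, takes no account
of the restriction $\sigma>0$. To see why this matters, suppose that the $p$-th quantile is
estimated by $\widehat{\theta}+\hs F^{-1}(p)$. If $\hs<0$, the estimated quantiles come in
the reverse order and the fitted distribution does not exist.

\citet{ABN1992} asked whether this can happen. Existing studies give sufficient conditions
under which it cannot. \citet{Sarkadi1985} and \citet{BSW1997} prove nonnegativity when the
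density is log-concave. \citet{BalakrishnanPapadatos2002} write the BLUE as a weighted sum
of spacings and show that it is enough for distinct spacings to be nonpositively
correlated. \citet[Theorem 3.5]{Burkschat2009} verifies this condition when both $F$ and
$1-F$ are log-concave. \citet[Section 4]{Papadatos2012} surveys these results, reports the
general case as unsolved, and raises the same question for the BLUE computed from partial
maxima. We are not aware of any later progress on either question.

However, these conditions force the tails to be light. Under a Pareto tail the upper
spacings are positively correlated, and the existing arguments say nothing. A direct
analysis is difficult because the weights involve the inverse of an $(n-1)\times(n-1)$
matrix of double integrals.

In this paper we show that the BLUE can be negative, for both types of data and at every
sample size at which the question is not trivial. Table \ref{t:summary} summarizes the
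answer.

\begin{table}[!htb]
\centering
\caption{Supremum of $P(\hs<0)$ over classes of distributions.}\label{t:summary}
\begin{tabular}{lllcl}
\toprule
Data & Class & Sample size & Supremum & Source\\
\midrule
Order statistics & $F$, $1-F$ log-concave & any & $0$ & \citet{Burkschat2009}\\
 & all & $n=2$ & $0$ & immediate\\
 & symmetric & $n=3$ & $0$ & immediate\\
 & unimodal & each $n\ge 3$ & $1$ & Theorem \ref{thm:main}\\
 & symmetric unimodal & each $n\ge 4$ & $1$ & Theorem \ref{thm:main}\\
Partial maxima & unimodal & each $n\ge 3$ & $\ge 1/2$ & Proposition \ref{prop:maxima}\\
\bottomrule
\end{tabular}
\end{table}

Our approach comes from \citet{TodaWang2019}, who estimate the Pareto exponent from top
income shares. They describe the dependence among sums of order statistics by the
asymptotic covariance of \citet{Stigler1974}, remove a nuisance parameter by invariance,
and weight the sums efficiently in the limit problem. The BLUE solves the same kind of
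weighting problem at a fixed sample size, with location as the nuisance parameter. We show
that Stigler's variance is an exact lower bound for every $n$. This bound forces the BLUE
weights to converge to the efficient weights of the limit problem, whose sign can be read
off a formula. For small $n$ we use instead the strong dependence among the top order
statistics of a Pareto tail, which is the other ingredient of their analysis.

Several tools in the large sample part are classical. The efficient weights of the limit
problem are those of \citet{CGJ1967} in integrated form, and the two variance bounds rest
on the projection method of \citet{Hoeffding1948} and \citet{Hajek1968}. What we add is the
convergence of the exact weights under moment and Fisher information conditions alone, its
consequence for the sign of $\hs$, and the efficiency bound under the sign
constraint.\footnote{The proof of this bound projects the efficient score onto a convex
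cone. \citet{FKXS2024} use a projection of the same type, with a different cone, to find
the best convex $M$-estimator in regression.}

We apply the results to familiar distributions. For the contaminated normal distribution
$0.9N(0,1)+0.1N(0,9)$ of \citet{Tukey1960}, the BLUE is negative with positive probability
for all large $n$. The same is true of a simple density with Pareto tails, whatever the
exponent $\alpha>2$. Hence log-concavity cannot be relaxed to $s$-concavity for any $s<0$.

\section{Weighted sums of spacings}\label{sec:spacings}

In this section we express the BLUE in terms of spacings and relate its exact variance to
the asymptotic variance of weighted sums of order statistics.

We observe $Y_i=\theta+\sigma X_i$ for $i=1,\dots,n$, where $n\ge 2$ and the $X_i$ are
independent copies of a random variable $X$. The distribution function $F$ of $X$ is known
and has finite, nonzero variance. Let $S=1-F$, let $X_{(1)}\ge\dots\ge X_{(n)}$ be the
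order statistics, and define the spacings
$$Z_k=X_{(k)}-X_{(k+1)},\qquad k=1,\dots,n-1.$$
Put $Z=(Z_1,\dots,Z_{n-1})^\top$, $m=\E Z$, and $D=\E ZZ^\top$. A linear combination of the
ordered $Y_i$'s is unbiased for $\sigma$ if and only if it equals $\sigma b^\top Z$ for
some $b$ with $b^\top m=1$. We may therefore set $\theta=0$ and $\sigma=1$. Let $V_n$ be
the variance of the BLUE $\hs$, and let $V_n^+$ be the smallest variance of a linear
unbiased estimator that is almost surely nonnegative.

The first two parts of the following lemma are known \citep{BalakrishnanPapadatos2002}, and
the third is the usual partitioned regression formula.

\begin{lem}\label{lem:BLUE}
The following statements hold.
\begin{enumerate}
\item[(i)] The matrix $D$ is positive definite and $\hs=\beta^\top Z/\beta^\top m$, where
$\beta=D^{-1}m$. Thus $\hs$ is a positive multiple of the $L^2$ projection of the constant
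$1$ on the span of the spacings.
\item[(ii)] We have $P(b^\top Z<0)>0$ if and only if $b_k<0$ for some $k$.
\item[(iii)] If $\sum_{k\ge 2}\gamma_kZ_k$ is the projection of $1$ on the span of
$Z_2,\dots,Z_{n-1}$, then $\beta_1$ has the sign of $\E[Z_1(1-\sum_{k\ge 2}\gamma_kZ_k)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x<y$ in the support of $F$ and let $e_k$ be the $k$-th unit vector. Placing $k$
observations near $y$ and the others near $x$ shows that $(y-x)e_k$ is in the support of
$Z$. This gives (ii) and the positive definiteness of $D$. Minimizing $b^\top Db-1$ subject
to $b^\top m=1$ completes (i). If $\Pi$ is the orthogonal projection on the span of
$Z_2,\dots,Z_{n-1}$, then
$\beta_1\E(Z_1-\Pi Z_1)^2=\E(Z_1-\Pi Z_1)=\E[Z_1(1-\Pi 1)]$, which gives (iii).
\end{proof}

Let $N(x)$ be the number of $X_i$'s that exceed $x$. With the convention $b_0=b_n=0$, we
have
\begin{equation}
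Z_k=\int 1[N(x)=k]\diff x,\qquad b^\top Z=\int b_{N(x)}\diff x.\label{eq:count}
\end{equation}
Since $N(x)$ is binomial, it is natural to encode $b$ by the polynomial
\begin{equation}
w_b(t)=\sum_{k=1}^{n-1}b_k\binom{n}{k}t^k(1-t)^{n-k}.\label{eq:wb}
\end{equation}
It belongs to the set $\cW$ of continuously differentiable functions on $[0,1]$ that vanish
at $0$ and $1$. For $w\in\cW$, define
\begin{subequations}\label{eq:moments}
\begin{align}
\mu(w)&=\int w(S(x))\diff x,\\
g_w(y)&=\int (1[y>x]-S(x))\,w'(S(x))\diff x,\\
v(w)&=\E g_w(X)^2\notag\\
&=\iint w'(S(x))w'(S(y))\left(\min\{F(x),F(y)\}-F(x)F(y)\right)\diff x\diff y.
\end{align}
\end{subequations}
The last expression is the asymptotic variance in \citet{Stigler1974} for the weight
function $J(t)=w'(1-t)$. The function $g_w$ is Lipschitz and has mean zero under $F$, and
its derivative is $w'\circ S$. Since also $|w(t)|\le\|w'\|_\infty\min\{t,1-t\}$, we have
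\begin{equation}
|\mu(w)|\le\|w'\|_\infty\E|X|,\qquad v(w)\le\|w'\|_\infty^2\Var X.\label{eq:cont}
\end{equation}

The next lemma bounds the finite sample weighting problem on both sides by the limit
problem.

\begin{lem}\label{lem:sandwich}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $n$ and $b$, we have $\E b^\top Z=\mu(w_b)$ and
$n\Var(b^\top Z)\ge v(w_b)$.
\item[(ii)] If $w\in\cW$ and $\mu(w)>0$, then $\limsup_n nV_n\le v(w)/\mu(w)^2$. If in
addition $w\ge 0$, the same bound holds for $V_n^+$.
\end{enumerate}
\end{lem}

Proofs that are not given in the text are in Appendix \ref{sec:proof}.

\section{Sign of the estimator}\label{sec:sign}

By Lemma \ref{lem:BLUE}, the question is whether $D^{-1}m$ can have a negative entry. It
cannot if $n=2$. It also cannot if $n=3$ and $F$ is symmetric, because then
$\beta_1=\beta_2$ and $\hs$ is a positive multiple of the range. We first show that these
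are the only exceptions, and then study a fixed $F$ as $n$ grows.

\subsection{Finite sample theory}

We start with a counterexample that can be checked by hand.

\begin{prop}\label{prop:three}
Let $n=3$ and $\bar{x}=e^{60}$. Suppose that $X\ge 0$ and that $S(x)$ equals $1/2$ on
$[0,1)$, $1/(40x)$ on $[1,\bar{x})$, and $0$ on $[\bar{x},\infty)$. Then $P(\hs<0)>0$.
\end{prop}

\begin{proof}
The sign of $\beta_1$ is that of $m_1D_{22}-m_2D_{12}$. We have $\int_1^\infty S=3/2$ and
$\int_1^\infty yS(y)^2\diff y=3/80$. Using \eqref{eq:count}, we obtain
\begin{align*}
\frac{m_1}{3}&=\int SF^2\le\frac18+\frac32=\frac{13}{8},\qquad
\frac{m_2}{3}=\int S^2F\ge\frac18,\\
\frac{D_{22}}{6}&=\iint_{x<y}F(x)S(y)^2\diff x\diff y\le\frac1{16}+\frac3{80}=\frac1{10},\\
\frac{D_{12}}{6}&=\iint_{x<y}F(x)(S(x)-S(y))S(y)\diff x\diff y\\
&\ge\frac12\cdot\frac{19}{40}\cdot\frac32+\frac{39}{40}\left(\frac98-\frac3{80}\right)>\frac75,
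\end{align*}
where the two terms in the last line come from the regions $0\le x<1\le y$ and
$1\le x<y$. Therefore $(m_1D_{22}-m_2D_{12})/18<13/80-14/80<0$.
\end{proof}

The intuition is as follows. When $Z_1$ is large, one observation is far out, and $Z_2$
behaves like the top spacing of the other $n-1$ observations. A long Pareto tail with
exponent one makes the mean of this top spacing large, although it adds little to the
unconditional second moment of $Z_2$. An estimator that ignores $Z_1$ then overshoots when
$Z_1$ is large, and the best correction gives $Z_1$ a negative weight. The same mechanism
leads to our main result.

\begin{thm}[Negativity]\label{thm:main}
Let $n\ge 3$ and $\eta>0$. Then there is a distribution $F$ with all moments finite and a
positive, infinitely differentiable, unimodal density such that
$$P(\hs<0)>1-\eta.$$
If $n\ge 4$, the density can be taken symmetric.
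\end{thm}

Suppose now that only the partial maxima $\max\{Y_1,\dots,Y_k\}$, $k=1,\dots,n$, are
recorded. The BLUE of $\sigma$ is then the unbiased linear combination of these maxima with
the smallest variance \citep{TryfosBlackmore1985,Papadatos2012}. The following proposition
answers the question in \citet[Section 4]{Papadatos2012}.

\begin{prop}[Partial maxima]\label{prop:maxima}
Let $n\ge 3$ and $\eta>0$. Then there is a distribution with all moments finite and a
positive, infinitely differentiable, unimodal density under which the partial maxima BLUE
of $\sigma$ is negative with probability greater than $1/2-\eta$.
\end{prop}

\subsection{Asymptotic theory}

The distributions above are tailored to the sample size. To decide what happens for a given
distribution, we impose the following condition.

\begin{asmp}\label{asmp:F}
$F$ has finite variance and a positive, locally absolutely continuous density $f$ on $\R$.
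The score $\ell=-f'/f$ satisfies $\E[(1+X^2)\ell(X)^2]<\infty$.
\end{asmp}

Define
$$a=\frac{\E[X\ell(X)^2]}{\E[\ell(X)^2]},\qquad \psi(x)=(x-a)\ell(x)-1,\qquad
I=\E\psi(X)^2.$$
Thus $\psi$ is the efficient score for scale when location is unknown, and $I$ is the
corresponding information. If $F$ is symmetric, then $a=0$. The sign of the BLUE weights is
governed by the function
\begin{equation}
h(x)=(x-a)f'(x)+\int_x^\infty (y-a)\frac{f'(y)^2}{f(y)}\diff y.\label{eq:h}
\end{equation}

\begin{thm}[Convergence of weights]\label{thm:weights}
Suppose that Assumption \ref{asmp:F} holds, and let $w_n$ be the polynomial \eqref{eq:wb}
of the BLUE. Then $nV_n\to 1/I$, and for every $R>0$ we have
$$\int_{-R}^R\left|w_n(S(x))-\frac{h(x)}{I}\right|\diff x\to 0.$$
\end{thm}

\begin{cor}[Sign criterion]\label{cor:sign}
Suppose that Assumption \ref{asmp:F} holds and that $h<0$ on a set of positive Lebesgue
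measure. Then $P(\hs<0)>0$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Otherwise Lemma \ref{lem:BLUE} gives $w_n\ge 0$ for infinitely many $n$, and Theorem
\ref{thm:weights} gives $h\ge 0$ almost everywhere.
\end{proof}

We next ask how much is lost by constraining the weights to be nonnegative. Call a locally
absolutely continuous function $\Theta:\R\to\R$ \emph{expanding} if $\Theta'\ge 1$ almost
everywhere and $\Theta(x)f(x)\to 0$ as $|x|\to\infty$. Define
\begin{equation}
I_+=\inf_{\Theta\text{ expanding}}\int\frac{((\Theta f)')^2}{f}\diff x.\label{eq:Iplus}
\end{equation}
The choice $\Theta(x)=x-a$ gives the value $I$, so $I_+\le I$.

\begin{thm}[Efficiency bound under nonnegativity]\label{thm:cost}
Suppose that Assumption \ref{asmp:F} holds. Then $I_+>0$, we have $nV_n^+\ge 1/I_+$ for
every $n\ge 2$, and $nV_n^+\to 1/I_+$. If $h<0$ on a set of positive Lebesgue measure, then
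$I_+<I$.
\end{thm}

\subsection{Discussion and implementation}

The bound \eqref{eq:Iplus} has a simple interpretation. Let $t>0$ be small and move each
observation from $X$ to $X+t\Theta(X)$. If $\Theta'\ge 1$, every spacing grows at least by
the factor $1+t$. A nonnegative linear estimator must therefore respond to this deformation
at least as strongly as to a change of scale, and \eqref{eq:Iplus} is the smallest Fisher
information of such a deformation.\footnote{Monotonicity under maps that stretch all
quantile differences is the property that \citet{BickelLehmann1979} require of a measure of
spread.} The unconstrained BLUE is not subject to this restriction.

Since $\hs$ is unbiased, Chebyshev's inequality gives $P(\hs<0)\le V_n$. Thus the
probability in Corollary \ref{cor:sign} tends to zero, and the distribution in Theorem
\ref{thm:main} has to depend on $n$. The negative weights, by contrast, do not disappear in
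the limit. The best linear invariant estimator of $\sigma$ is $\beta^\top Z$, a positive
multiple of $\hs$, so our statements about signs apply to it as well.

These results suggest the following procedure.
\begin{enumerate}
\item Compute $\beta=D^{-1}m$ and inspect its signs. For large $n$, the function $h$ in
\eqref{eq:h} gives a warning that needs no moments of order statistics.
\item If some weight is negative and unbiasedness is not essential, keep the weights and
report $|\hs|$. Its mean squared error is at most $V_n$.
\item If the estimator has to be linear, unbiased, and nonnegative, minimize $b^\top Db$
subject to $b^\top m=1$ and $b\ge 0$. Under Assumption \ref{asmp:F}, this multiplies the
variance by $I/I_+$ in the limit.
\end{enumerate}

\section{Contaminated normal and Pareto tails}\label{sec:appl}

We now apply the asymptotic theory to three families of densities. All are symmetric and
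unimodal and satisfy Assumption \ref{asmp:F}. Let $\varphi$ denote the standard normal
density.

\begin{prop}[Contaminated normal]\label{prop:Tukey}
Let $F$ be the mixture $(1-\epsilon)N(0,1)+\epsilon N(0,\tau^2)$ with $0<\epsilon<1$ and
$\tau>1$. Put $\kappa=1-\tau^{-2}$ and $\Lambda=\log(\tau(1-\epsilon)/\epsilon)$. If
\begin{equation}
\kappa(\Lambda+\kappa)>\frac{2(2+\kappa)}{1+\kappa},\label{eq:Tukey}
\end{equation}
then $P(\hs<0)>0$ for all sufficiently large $n$.
\end{prop}

For $\tau=3$ and $\epsilon\le 0.1$, the left-hand side of \eqref{eq:Tukey} exceeds $3.7$
and the right-hand side is $52/17<3.1$. Moreover, for any $\tau>1$ the condition holds when
$\epsilon$ is small enough. The positivity of the BLUE for all $n$ under normality is
therefore destroyed by an arbitrarily small contamination.

The second example concerns the extent to which log-concavity can be weakened. For $s<0$, a
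density is $s$-concave if $f^s$ is convex. These classes shrink to the log-concave class as
$s\uparrow 0$.

\begin{prop}[Pareto tails]\label{prop:Pareto}
Let $\alpha>2$ and $f(x)=C\max\{|x|-1,1\}^{-\alpha-1}$, where $C$ is the normalizing
constant. Then $P(\hs<0)>0$ for all sufficiently large $n$. In particular, for every $s<0$
there is a symmetric $s$-concave density with this property.
\end{prop}

\begin{proof}
For $x>2$, put $z=x-1$. Then \eqref{eq:h} gives
\begin{align*}
h(x)&=-C(\alpha+1)(z+1)z^{-\alpha-2}+C(\alpha+1)^2\int_z^\infty (t+1)t^{-\alpha-3}\diff t\\
&=-C\frac{\alpha+1}{\alpha+2}z^{-\alpha-2}<0,
\end{align*}
so Corollary \ref{cor:sign} applies. The function $f^s$ is convex if $|s|(\alpha+1)\ge 1$.
\end{proof}

Finally, the negative weights can account for almost all of the precision of the BLUE. For
$0<\delta\le 1$, let $q_\delta$ be the continuous even function that equals $2$ on $[0,1]$,
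equals $1$ on $[1+\delta,\infty)$, and is linear in between.

\begin{prop}[Unbounded efficiency loss]\label{prop:loss}
Let $f$ be proportional to $q_\delta\varphi$. Then $nV_n^+\ge 1/8$ for all $n$ and
$\delta$, whereas $\lim_n nV_n\to 0$ as $\delta\to 0$.
\end{prop}

\begin{proof}
Write $f=\rho q_\delta\varphi$, where $1/2\le\rho\le 1$. The function
$\Theta(x)=2x/q_\delta(x)$ is expanding, because $q_\delta\le 2$ and
$xq_\delta'(x)\le 0$. Since $\Theta f=2\rho x\varphi$, we obtain
$$I_+\le 4\rho\int\frac{(1-x^2)^2\varphi(x)}{q_\delta(x)}\diff x\le 8.$$
On $(1,1+\delta)$ we have $x\ell(x)\ge 1/(2\delta)$ and $f\ge\varphi(2)/2$. Hence
$I=\E[X^2\ell(X)^2]-1\ge\varphi(2)/(8\delta)-1$. Now apply Theorems \ref{thm:weights} and
\ref{thm:cost}.
\end{proof}

\section{Conclusion}

This paper shows that the BLUE of a scale parameter can be negative at every sample size
$n\ge 3$, both for order statistics and for partial maxima. For order statistics the
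failure can have probability close to one, and in large samples it occurs under standard
models such as the contaminated normal. Constraining the weights removes the problem at a
cost that we compute exactly and that can be arbitrarily large. We do not characterize the
distributions for which the BLUE is nonnegative at all sample sizes. Under Assumption
\ref{asmp:F} the condition $h\ge 0$ is necessary, and we make no claim that it is
sufficient.

\newpage
\appendix
\section{Proofs}\label{sec:proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:sandwich}]
Let $L=b^\top Z$. Taking expectations in \eqref{eq:count} gives $\E L=\mu(w_b)$. Here and
below, Fubini's theorem applies because $\int|b_{N(x)}|\diff x$ is at most a multiple of
the sample range. Let $N'(x)$ count the observations among $X_2,\dots,X_n$ that exceed $x$.
Differentiating \eqref{eq:wb} gives $w_b'(S(x))=n\E[b_{N'(x)+1}-b_{N'(x)}]$. Therefore
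$$\E[b_{N(x)}\mid X_1]=\E b_{N'(x)}+\frac1n 1[X_1>x]\,w_b'(S(x)).$$
Subtracting the mean and integrating over $x$, we obtain
\begin{equation}
\E[L\mid X_1]-\E L=\frac1n g_{w_b}(X_1).\label{eq:Hajek}
\end{equation}
By symmetry, $L-\E L-n^{-1}\sum_i g_{w_b}(X_i)$ is orthogonal to every $g_{w_b}(X_i)$.
Hence $\Var L\ge v(w_b)/n$, which proves (i).

To prove (ii), fix $r\ge 2$ and put $b_k=w(k/r)$ for $k=0,\dots,r$. The polynomial
\eqref{eq:wb} for sample size $r$ is then the Bernstein polynomial $B_rw$. For $n\ge r$,
compute $\sum_kb_kZ_k$ from each subsample of size $r$, and let $L_n$ be the average over
all subsamples. By \eqref{eq:count}, $L_n=\int\tilde{b}_{N(x)}\diff x$, where
$$\tilde{b}_j=\binom{n}{r}^{-1}\sum_{k=0}^r\binom{j}{k}\binom{n-j}{r-k}b_k.$$
Since $\tilde{b}_0=\tilde{b}_n=0$, the statistic $L_n$ is a weighted sum of the spacings of
the full sample. Its weights are nonnegative if $w\ge 0$, and its mean is $\mu(B_rw)$.

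For a $U$-statistic of order $r$ with a square integrable symmetric kernel, $n$ times the
variance converges to $r^2$ times the variance of the conditional expectation of the kernel
given $X_1$ \citep{Hoeffding1948}. By \eqref{eq:Hajek}, we thus have
$n\Var L_n\to v(B_rw)$. For continuously differentiable $w$, the derivatives $(B_rw)'$
converge uniformly to $w'$ as $r\to\infty$ \citep[Chapter 1]{Lorentz1953}. By
\eqref{eq:cont} and the linearity of $\mu(w)$ and $g_w$ in $w$, it follows that
$\mu(B_rw)\to\mu(w)$ and $v(B_rw)\to v(w)$. For large $r$ the estimator $L_n/\mu(B_rw)$ is
well defined and unbiased. Letting first $n$ and then $r$ tend to infinity proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} and Proposition \ref{prop:maxima}]
Changing the sign of $X$ turns partial maxima into partial minima, so we work with the
latter. Let $A_1,\dots,A_n$ be independent copies of a nonnegative random variable $A$, and
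let $A_{(1)}\ge\dots\ge A_{(n)}$ be their order statistics. We treat three cases together.
\begin{enumerate}
\item[(a)] Order statistics, $n\ge 3$. Put $X_i=A_i$, $K=n-1$, and $W_k=Z_k$.
\item[(b)] Order statistics, $n\ge 4$. Put $X_i=\zeta_iA_i$ with independent symmetric
signs $\zeta_i$, $K=\lfloor n/2\rfloor$, and $W_k=Z_k+Z_{n-k}$.
\item[(c)] Partial minima, $n\ge 3$. Put $X_i=A_i$, $K=n-1$, and
$W_k=\min_{i\le k}X_i-\min_{i\le k+1}X_i$.
\end{enumerate}
In each case $K\ge 2$, and we let $W=(W_1,\dots,W_K)^\top$.

For any nondegenerate $F$ with finite variance, symmetric in case (b), the matrix
$\E WW^\top$ is positive definite and the BLUE is a positive multiple of the projection of
$1$ on the span of $W_1,\dots,W_K$. In case (a) this is Lemma \ref{lem:BLUE}. In case (b),
symmetry implies that the BLUE gives equal weights to $Z_k$ and $Z_{n-k}$. In case (c), the
proof of Lemma \ref{lem:BLUE} applies with $X_1,\dots,X_k$ placed near $y$. In this proof
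we write the projection as $\beta^\top W$, and we let $\sum_{k\ge 2}\gamma_kW_k$ be the
projection of $1$ on the span of $W_2,\dots,W_K$. As in Lemma \ref{lem:BLUE}, the sign of
$\beta_1$ is that of
\begin{equation}
\E W_1-\sum_{k\ge 2}\gamma_k\E W_1W_k.\label{eq:sign}
\end{equation}
Because $W$ is a Lipschitz function of the sample, $\beta$ is continuous under $L^2$
convergence of the $X_i$ to a nondegenerate limit.

We repeatedly use the bound
\begin{equation}
0\le W_k\le 4A_{(k)},\qquad k=1,\dots,K.\label{eq:WA}
\end{equation}
It is clear in cases (a) and (c). In case (b) we have $X_{(j)}\le A_{(j)}$ and
$-X_{(j+1)}\le A_{(n-j)}$, so $Z_j\le 2A_{(k)}$ for $j\in\{k,n-k\}$.

\medskip\noindent\emph{Step 1: a distribution with $\gamma_2>0$.}
Let $P(A>x)=\epsilon(1-x)_+$ for $x\ge 0$. Thus $A$ is uniform on $(0,1)$ with probability
$\epsilon$ and zero otherwise. Let $B$ be the number of nonzero $A_i$'s. By \eqref{eq:WA},
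$W_k\le 4$, and $W_k=0$ unless $B\ge k$. The conditional distribution of $W$ given $B=k$
does not depend on $\epsilon$. Moreover $P(W_k>0\mid B=k)>0$, because $W_k>0$ when
$X_1,\dots,X_k$ are positive and the other observations are zero.

The normal equations for $\gamma$ are
$$\sum_{j=2}^K\gamma_j\E W_jW_k=\E W_k,\qquad k=2,\dots,K.$$
Divide the $k$-th equation by $P(B=k)$ and let $\epsilon\to 0$. Since
$P(B>k)/P(B=k)\to 0$, the coefficients converge to $\E[W_jW_k\mid B=k]$ and the right-hand
side converges to $\E[W_k\mid B=k]$. The limiting matrix is triangular with a positive
diagonal, as its entries vanish for $j>k$. Therefore
$$\gamma_2\to\frac{\E[W_2\mid B=2]}{\E[W_2^2\mid B=2]}>0.$$
Fix $\epsilon\le\min\{1/4,\eta/(4n)\}$ for which $\gamma_2>0$.

\medskip\noindent\emph{Step 2: adding a Pareto tail makes $\beta_1$ negative.}
For $0<c\le\epsilon$, define $\bar{x}$ by $\log(1+\bar{x})=c^{-3/2}$. For $x\ge 0$, let
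$$P(A>x)=H(x)=\epsilon(1-x)_++c\left(\frac1{1+x}-\frac1{1+\bar{x}}\right)_+.$$
The function $H$ is convex and nonincreasing, with $H(0)\le 2\epsilon\le 1/2$. Put
$M=\E A$. Then
\begin{equation}
M\ge c^{-1/2}-c,\qquad \int_1^\infty xH(x)^2\diff x\le c^{1/2},\qquad
\int_0^\infty xH(x)^2\diff x\le 1.\label{eq:H}
\end{equation}
Let $c\to 0$, so that $M\to\infty$. Under the quantile coupling, with the signs $\zeta_i$
held fixed, the sample converges almost surely to the sample of Step 1. Since
$P(A_{(2)}>x)\le n^2H(x)^2$, it follows from \eqref{eq:H} that
$\E(A_{(2)}-1)_+^2\le 2n^2c^{1/2}\to 0$. By \eqref{eq:WA}, the variables $W_2,\dots,W_K$
therefore converge in $L^2$. Hence $\gamma$ converges to its value in Step 1. In
particular, $\gamma$ stays bounded and $\gamma_2$ has a positive limit.

We now bound the terms of \eqref{eq:sign}. First, $\E W_1\le 4nM$. Next, let
$A_{(2)}^{-i}$ be the second largest of the variables $A_j$ with $j\neq i$. It is
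independent of $A_i$ and at most $A_{(2)}$. For $k\ge 3$ we have
$$\E W_1W_k\le 16\E A_{(1)}A_{(3)}\le 16\sum_{i=1}^n\E A_iA_{(2)}^{-i}
\le 16nM\E A_{(2)}=O(M).$$
Finally, in all three cases $W_1W_2$ is at least the area of the set of pairs $(x,y)$ with
$x>0$ and $X_1>y\ge X_2>x\ge\max\{X_3,\dots,X_n\}$. Since $H/2\le S\le H\le 1/2$ on
$(0,\infty)$, we obtain from \eqref{eq:H} that
\begin{align*}
\E W_1W_2&\ge\iint_{0<x<y}S(y)(S(x)-S(y))F(x)^{n-2}\diff x\diff y\\
&\ge 2^{2-n}\left(\frac12\left(\int_0^\infty S\right)^2-\int_0^\infty yS(y)^2\diff y\right)
\ge 2^{2-n}\left(\frac{M^2}{8}-1\right).
\end{align*}
Thus \eqref{eq:sign} tends to $-\infty$. Fix $c$ for which $\beta_1<0$.

\medskip\noindent\emph{Step 3: making the top spacing dominant.}
Let $U_1,\dots,U_n$ be uniform on $(0,1)$ and independent of each other and of everything
else. For $0<\lambda<1$, replace $A_i$ by $U_i^{1/\lambda}$ whenever $A_i=0$. The new
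survival function is $H(x)+(1-H(0))(1-x^\lambda)_+$, which is continuous and convex on
$[0,\infty)$ and equals $1$ at zero. Hence the new $A$ is bounded and has a nonincreasing
density, and $X$ is unimodal. As $\lambda\to 0$ the sample converges in $L^2$ to that of
Step 2, so the new coefficients $\beta^\lambda$ converge to $\beta$.

Let $G$ be the event that all $n$ observations are replaced. Then
$P(G)\ge 1-2n\epsilon\ge 1-\eta/2$. On $G$, the ratio
$\rho=A_{(2)}/A_{(1)}=(U_{(2)}/U_{(1)})^{1/\lambda}$ tends to zero almost surely. In cases
(a) and (b) we have $W_1\ge A_{(1)}-A_{(2)}$. By \eqref{eq:WA}, for small $\lambda$ it
follows that on $G$,
$$\frac{(\beta^\lambda)^\top W}{A_{(1)}}\le\beta_1^\lambda(1-\rho)
+4\rho\sum_{k\ge 2}|\beta_k^\lambda|\to\beta_1<0.$$
By Fatou's lemma, $\liminf_{\lambda\to 0}P((\beta^\lambda)^\top W<0)\ge P(G)$. In case (c),
on the event $G\cap\{U_1>U_2\}$ we have $W_1=A_1-A_2$ and $W_k\le A_2$ for $k\ge 2$. The
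same argument with $\rho=A_2/A_1$ gives the lower bound $P(G)/2$. Fix $\lambda$ for which
the probability exceeds $1-\eta$ in cases (a) and (b), and $1/2-\eta$ in case (c).

\medskip\noindent\emph{Step 4: smoothing.}
Add to each $X_i$ an independent $N(0,t^2)$ variable. The resulting distribution has all
moments and a positive, infinitely differentiable density, which is symmetric in case (b).
It is unimodal, because the convolution of a unimodal distribution with a log-concave
density is unimodal \citep{Ibragimov1956}. As $t\to 0$, the variable $\beta^\top W$
converges in probability to that of Step 3. Since $(-\infty,0)$ is open, the strict lower
bounds on the probability of a negative value continue to hold for small $t$.
\end{proof}

In the next three proofs, Assumption \ref{asmp:F} is in force, and $\ip{\cdot}{\cdot}$ and
$\|\cdot\|$ denote the inner product and norm of $L^2(F)$. For $u\in L^2(F)$, define
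$$\Theta_u(x)=\frac1{f(x)}\int_x^\infty uf,\qquad
(\cT u)(x)=\int_x^\infty u\ell f-u(x)f(x).$$
The function $\Theta_u$ is locally absolutely continuous and $(\Theta_uf)'=-uf$. By the
Cauchy--Schwarz inequality,
\begin{equation}
\int_{-R}^R|\cT u|\diff x\le(2R\|\ell\|+1)\|u\|.\label{eq:T}
\end{equation}

\begin{lem}\label{lem:ident}
Let $w\in\cW$, and let $u\in L^2(F)$ have mean zero.
\begin{enumerate}
\item[(i)] The functions $\ell$ and $\psi$ have mean zero, $\Theta_\ell=1$, and
$\Theta_\psi(x)=x-a$. Moreover $\ip{\psi}{\ell}=0$ and $I>0$.
\item[(ii)] For every Lipschitz function $g$, we have $\ip{u}{g}=\int g'\Theta_uf$.
\item[(iii)] If $\Theta_u$ is nondecreasing, then
$$\ip{u}{g_w}=\lim_{R\to\infty}\int_{-R}^R\Theta_u'(x)w(S(x))\diff x.$$
In particular, $\ip{\psi}{g_w}=\mu(w)$.
\item[(iv)] We have $\cT g_w=w\circ S$ and $\cT\psi=h$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $f$ and $(x-a)f$ are integrable, and so are their derivatives $-\ell f$ and
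$-\psi f$. Hence they vanish at $\pm\infty$, which gives the first sentence of (i). The
definition of $a$ gives $\ip{\psi}{\ell}=0$, and $\psi\neq 0$ because $\Theta_\psi\neq 0$.

Since $u$ has mean zero, $\Theta_u(x)f(x)$ also equals $-\int_{-\infty}^xuf$. Using this
expression for $x<0$, we obtain $\int|\Theta_u|f\le\E|Xu(X)|<\infty$. Writing
$g(y)=g(0)+\int_0^yg'$ and applying Fubini's theorem proves (ii).

Let $\bar{w}=w\circ S$. Then $\bar{w}'=-g_w'f$, so (ii) gives
$\ip{u}{g_w}=-\int\Theta_u\bar{w}'$. If $\Theta_u$ is nondecreasing, then for $x>0$,
$$|\Theta_u(x)|S(x)\le|\Theta_u(0)|S(x)+\int_x^\infty|\Theta_u|f,$$
and the right-hand side tends to zero as $x\to\infty$. Similarly $\Theta_u(x)F(x)\to 0$ as
$x\to-\infty$. Since $|\bar{w}|\le\|w'\|_\infty\min\{F,S\}$, the boundary terms vanish when
we integrate by parts. This proves (iii).

Finally, $\bar{w}(x)=\int_x^\infty g_w'f$. Because $g_w$ grows at most linearly, $g_wf$
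vanishes at infinity, and integration by parts gives $\bar{w}=\cT g_w$. The identity
$\cT\psi=h$ follows from $\int_x^\infty\ell f=f(x)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:weights}]
Let $g_n=g_{w_n}$. Since the BLUE is unbiased, Lemmas \ref{lem:sandwich} and
\ref{lem:ident} give $\ip{\psi}{g_n}=\mu(w_n)=1$ and
\begin{equation}
nV_n\ge\|g_n\|^2=\frac1I+\left\|g_n-\frac{\psi}{I}\right\|^2.\label{eq:pyth}
\end{equation}

Next we approximate $\psi$ by functions of the form $g_w$. The space $C_c^1(\R)$ is dense
in $L^2(F)$. Choose $u_j\in C_c^1(\R)$ with $u_j\to\psi$, and $u_0\in C_c^1(\R)$ with
$\ip{u_0}{\ell}=1$. Let $\tilde{u}_j$ be the function $u_j-\ip{u_j}{\ell}u_0$ minus its
mean. Since $\psi$ is orthogonal to $1$ and $\ell$, we have $\tilde{u}_j\to\psi$. By parts
(i) and (ii) of Lemma \ref{lem:ident}, $\E\tilde{u}_j'(X)=\ip{\tilde{u}_j}{\ell}=0$. Define
$$w^j(t)=\int_0^t\tilde{u}_j'(S^{-1}(p))\diff p.$$
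The integrand is continuous and vanishes near $0$ and $1$, and
$w^j(1)=\E\tilde{u}_j'(X)=0$. Hence $w^j\in\cW$. The functions $g_{w^j}$ and $\tilde{u}_j$
have the same derivative and mean zero, so they coincide. Therefore $v(w^j)\to I$ and
$\mu(w^j)=\ip{\psi}{\tilde{u}_j}\to I$.

Lemma \ref{lem:sandwich}(ii) now gives $\limsup_nnV_n\le 1/I$. Together with
\eqref{eq:pyth}, this shows that $nV_n\to 1/I$ and $g_n\to\psi/I$ in $L^2(F)$. The
convergence of $w_n\circ S=\cT g_n$ to $h/I$ follows from \eqref{eq:T}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cost}]
Let $\Theta$ be an expanding function for which the integral in \eqref{eq:Iplus} is finite,
and put $u=-(\Theta f)'/f$. Then $u\in L^2(F)$ has mean zero, $\Theta=\Theta_u$, and the
integral equals $\|u\|^2$. If $b^\top Z$ is unbiased and almost surely nonnegative, then
$b\ge 0$ by Lemma \ref{lem:BLUE}, and hence $w_b\ge 0$. By Lemmas \ref{lem:ident}(iii) and
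\ref{lem:sandwich}(i),
$$1=\mu(w_b)\le\int\Theta'(x)w_b(S(x))\diff x=\ip{u}{g_{w_b}}
\le\|u\|\sqrt{n\Var(b^\top Z)}.$$
Such estimators exist (take a multiple of the range). Therefore $I_+>0$ and
$nV_n^+\ge 1/I_+$.

For the converse, let $\mathcal{C}$ be the closure in $L^2(F)$ of the convex cone
$\{g_w:w\in\cW,\ w\ge 0\}$, and let $\psi_+$ be the projection of $\psi$ on $\mathcal{C}$.
Then $\psi_+$ has mean zero, and the function $u=\psi_+-\psi$ satisfies
\begin{equation}
\ip{u}{\psi_+}=0,\qquad \ip{u}{g}\ge 0\quad\text{for all }g\in\mathcal{C}.\label{eq:cone}
\end{equation}
We have $\psi_+\neq 0$, because $\ip{\psi}{g_w}=\mu(w)>0$ for $w(t)=t(1-t)$. Choose
nonnegative $w^j\in\cW$ with $g_{w^j}\to\psi_+$. By \eqref{eq:cone}, both $v(w^j)$ and
$\mu(w^j)$ converge to $\|\psi_+\|^2$. Lemma \ref{lem:sandwich}(ii) then gives
\begin{equation}
\limsup_nnV_n^+\le 1/\|\psi_+\|^2.\label{eq:upper}
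\end{equation}

Take any nonnegative $\chi\in C_c^1(\R)$. Since $S'=-f$ is continuous and negative, the
function $w=\chi\circ S^{-1}$, extended by zero at $0$ and $1$, belongs to $\cW$. It
satisfies $g_w'f=-\chi'$. By \eqref{eq:cone} and Lemma \ref{lem:ident}(ii),
$$0\le\ip{u}{g_w}=-\int\chi'\Theta_u=\int\chi\Theta_u'.$$
Hence $\Theta_u'\ge 0$ almost everywhere, and $\Theta_{\psi_+}=x-a+\Theta_u$ is expanding.
It follows that $I_+\le\|\psi_+\|^2$. Combining this with \eqref{eq:upper} and the lower
bound, we obtain $I_+=\|\psi_+\|^2$ and $nV_n^+\to 1/I_+$.

If $I_+=I$, then $\|\psi_+\|=\|\psi\|$, so $\psi=\psi_+\in\mathcal{C}$. By Lemma
\ref{lem:ident}(iv) and \eqref{eq:T}, we have $\cT g\ge 0$ almost everywhere for all
$g\in\mathcal{C}$. Thus $h=\cT\psi\ge 0$ almost everywhere, which proves the last claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:Tukey}]
Write $f=f_1+f_2$, where $f_1(x)=(1-\epsilon)\varphi(x)$ and
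$f_2(x)=\epsilon\varphi(x/\tau)/\tau$. Direct calculation gives
$$xf_i'(x)+\int_x^\infty y\frac{f_i'(y)^2}{f_i(y)}\diff y=2f_i(x),\qquad
\frac{(f_1')^2}{f_1}+\frac{(f_2')^2}{f_2}-\frac{(f')^2}{f}=\kappa^2x^2\frac{f_1f_2}{f}.$$
Therefore
\begin{equation}
h(x)=2f(x)-\kappa^2\int_x^\infty y^3\frac{f_1(y)f_2(y)}{f(y)}\diff y.\label{eq:hTukey}
\end{equation}
We have $f_1(y)/f_2(y)=\exp(\Lambda-\kappa y^2/2)$, and \eqref{eq:Tukey} implies
$\Lambda>0$. Let $t_0=\Lambda/\kappa$ and $x_0=\sqrt{2t_0}$, so that $f_1(x_0)=f_2(x_0)$.
The change of variable $y^2/2=t_0+t$ in \eqref{eq:hTukey} gives
$$\frac{h(x_0)}{f_1(x_0)}=4-2\kappa^2\E\left[\frac{t_0+\xi}{1+e^{-\kappa\xi}}\right],$$
where $\xi$ is standard exponential. The factors $t_0+\xi$ and $(1+e^{-\kappa\xi})^{-1}$
are both increasing in $\xi$, so their covariance is nonnegative. Using this fact, Jensen's
inequality, and $\E e^{-\kappa\xi}=1/(1+\kappa)$, we obtain
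$$\frac{h(x_0)}{f_1(x_0)}\le 4-2\kappa^2(t_0+1)\frac{1+\kappa}{2+\kappa}
=4-2\kappa(\Lambda+\kappa)\frac{1+\kappa}{2+\kappa}<0.$$
Since $h$ is continuous, it is negative on an interval, and Corollary \ref{cor:sign}
applies.
\end{proof}

\end{document}
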